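\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\HH}{\mathbb H}
\newcommand{\Law}{\mathcal L}
\newcommand{\Ent}{\mathrm H}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cM}{\mathcal M}
\newcommand{\cV}{\mathcal V}
\DeclareMathOperator{\dv}{div}

\title{Optimal Entropy Rates for Sequential Interacting Diffusions:\\
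Local Chaos, General Weights and Singular Kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider diffusions in which each particle is driven by a weighted empirical measure of the earlier ones. For bounded kernels and uniform weights, Wang and Zhao proved that the incremental relative entropy $R_i$ is $O(1/i)$, so that the last $m$ of $N$ particles have entropy $O(m/N)$. We bound the increment conditioned on an arbitrary set of predecessors, for kernels locally in $L^p$ with $p>d\vee2$. Up to a power of $\log N$, the worst-case entropy of the last $m\le N/2$ particles is
\[
\frac{m^2}{N^2}+\frac{m}{N^2}\exp\Big(3\big(\Lambda\log^2N\big)^{1/3}\Big),
\]
where $\Lambda$ is the time-integrated variance of the kernel. Thus the exchangeable rate $m^2/N^2$ fails for uniform weights. We show that increasing power weights restore it. We also compute $\lim iR_i$, characterize the weights for which $R_i$ is controlled by the effective sample size, and prove the $1/i$ bound at fixed times for the Biot--Savart kernel and for the repulsive Coulomb kernel on the torus in dimensions two and three.
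\end{abstract}

\section{Introduction and main results}

\subsection{Motivation}

A McKean--Vlasov diffusion is usually approximated by $N$ particles that all interact with each other. A sequential approximation generates the particles one at a time, so the sample can be enlarged without recomputing it. The question addressed here is how much accuracy this costs, measured in relative entropy.

Fix $T>0$, $d\ge1$ and an invertible matrix $\sigma$, and write $(K\star\nu)(x)=\int K(x,y)\,\nu(\mathrm dy)$. The target is the path law $\bar P$ on $[0,T]$ of
\begin{equation}\label{eq:MV}
\mathrm d\bar X_t=\big(b(t,\bar X_t)+(K\star\bar\rho_t)(\bar X_t)\big)\ud t+\sigma\ud B_t,\qquad \bar\rho_t=\Law(\bar X_t).
\end{equation}
Given positive weights $(\pi_j)_{j\ge1}$, put $\Pi_n=\sum_{j\le n}\pi_j$ and $w_{ij}=\pi_j/\Pi_{i-1}$ for $j<i$. With independent Brownian motions $B^i$, independent of the initial data, the sequential system is
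\begin{equation}\label{eq:seq}
\mathrm dX^i_t=\Big(b(t,X^i_t)+\sum_{j<i}w_{ij}K(X^i_t,X^j_t)\Big)\ud t+\sigma\ud B^i_t,\qquad i\ge1 .
\end{equation}
This is the scheme of Du, Jiang and Li \cite{DJL} with step sizes $\alpha_i=\pi_i/\Pi_i$. Every sequence with $\alpha_1=1$ and $0<\alpha_i<1$ for $i\ge2$ arises in this way. The \emph{uniform} weights are $\pi_j=1$.

\medskip
\noindent\textbf{Relation to prior work and contribution.}
Wang and Zhao \cite{WZ} introduced the incremental entropy
\[
R_i(t)=\Ent\Big(\Law(X^{1:i}_{[0,t]})\,\Big|\,\Law(X^{1:i-1}_{[0,t]})\otimes\bar P_{[0,t]}\Big).
\]
Their main theorem is $R_i(T)\lesssim(i-1)^{-1}$, for bounded coefficients and uniform weights. It gives the bound $m/N$ for the entropy of the last $m$ of $N$ particles. They support its sharpness by an i.i.d.\ benchmark, predict an extension to general weights, and leave singular kernels open, Coulomb kernels in particular. In \cite{WZ2} they prove a central limit theorem for smooth kernels.

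For exchangeable systems, Lacker \cite{Lacker} showed that the optimal rate for $m$ particles is $m^2/N^2$. Lacker, Yeung and Zhou \cite{LYZ} extended his method to interaction matrices. Their explicit setwise bound involves the largest matrix entry, which equals one in \eqref{eq:seq}. Duerinckx, Geshkovski and Rossi \cite{DGR} computed the leading correlations in a related causal model of self-attention. Entropy estimates for singular exchangeable systems can be found in \cite{JW,HZZ,DGRo}.

The results of this article are the following.
\begin{enumerate}
\item \emph{Weights.} We extend the theorem of \cite{WZ} to $L^p$ kernels and find exactly the weights for which the predicted bound holds. It does not hold for all of them.
\item \emph{Local chaos.} We bound the increment given any subset of the predecessors, with a matching lower bound for tail blocks, and we find the limit of $iR_i(T)$.
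\item \emph{Coulomb kernels.} We prove the $1/i$ bound for time marginals.
\end{enumerate}

\subsection{Main results}

Let $\|f\|_*=\sup_z\|f\|_{L^p(B(z,1))}$. Except in Theorem~\ref{thm:coulomb}, $b$ and $K$ are Borel and we assume that, for some Borel function $g$,
\begin{equation}\label{A}\tag{A}
|b(t,x)|\le g(x),\qquad |K(x,y)|\le g(x-y),\qquad \|g\|_*\le L,\qquad d\vee2<p<\infty .
\end{equation}
This covers all bounded coefficients and, when $d\ge2$, singularities $|x-y|^{-s}$ with $s<1$. Solutions are weak solutions, constructed in Section~\ref{sec:prelim}. By \emph{i.i.d.\ data} we mean that the $X^i_0$ are independent with law $\bar\rho_0$.

Set $\theta_1=1$ and $\theta_i=\sum_{j<i}w_{ij}^2$ for $i\ge2$. This is the inverse effective sample size, denoted $\theta_{i-1}$ in \cite{WZ}. Consider the Hardy-type condition
\begin{equation}\label{H}\tag{H}
\sum_{j<i}w_{ij}\sqrt{\theta_j}\le C_{\rm H}\sqrt{\theta_i}\qquad\text{for all }i\ge2 .
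\end{equation}

\begin{theorem}\label{thm:weights}
\begin{enumerate}
\item[(i)] Assume \eqref{A} and \eqref{H}, and let $M_{0,i}=\max_{j\le i}R_j(0)/\theta_j$. There is a constant $C$, depending only on $d,p,L,T,\sigma,C_{\rm H}$, such that
\[
R_i(T)\le C\,\theta_i\,(1+M_{0,i})\qquad\text{for all }i\ge1 .
\]
\item[(ii)] Conversely, let $d=1$, $\sigma=1$, $b=0$, $K(x,y)=\tanh y$, with i.i.d.\ standard Gaussian data. If $\sup_iR_i(T)/\theta_i<\infty$, then \eqref{H} holds.
\end{enumerate}
\end{theorem}

For uniform weights and bounded coefficients, part (i) is \cite[Theorem~1]{WZ}.

\begin{remark}\label{rem:steps}
With $Q_n=\sum_{j\le n}\pi_j^2$, condition \eqref{H} reads $\sum_{j\le n}\pi_j\sqrt{\theta_j}\le C_{\rm H}\sqrt{Q_n}$. If $\alpha_i=c/i$ for large $i$, then $\pi_j\asymp j^{c-1}$ and the left side is comparable to $\sum_{j\le n}\sqrt{Q_j}/j$. Here $Q_n$ has order $n^{2c-1}$, $\log n$ or $1$, according as $c>\frac12$, $c=\frac12$ or $c<\frac12$. So \eqref{H} holds if and only if $c>\frac12$, and the bound predicted in \cite[Section~3.5]{WZ} is false for $c\le\frac12$. If $\alpha_i\asymp i^{-r}$ with $0<r<1$, then $\theta_i\asymp i^{-r}$ and the indices $j<i/2$ carry weight $O(e^{-c_0i^{1-r}})$, so \eqref{H} holds.
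\end{remark}

\begin{corollary}\label{cor:emp}
Assume \eqref{A} and \eqref{H}, and let $\mu^N_t=\Pi_N^{-1}\sum_{j\le N}\pi_j\delta_{X^j_t}$. For every $s>d/2$,
\[
\E\sup_{t\le T}\|\mu^N_t-\bar\rho_t\|_{H^{-s}}^2\le C_s\,\theta_{N+1}(1+M_{0,N}).
\]
\end{corollary}

This removes from \cite[Theorem~2]{WZ} the smoothness of $b+K\star\bar\rho$, the independence of the initial data, and the restriction $s>d/2+2$.

\medskip
We now localize the increment. For $J\subset\{1,\dots,i-1\}$ write $X^J=(X^j)_{j\in J}$ for the paths on $[0,T]$, and set
\[
R_i^J=\Ent\big(\Law(X^J,X^i)\,\big|\,\Law(X^J)\otimes\bar P\big).
\]
The full set gives $R_i(T)$, and the empty set gives $\Ent(\Law(X^i)\,|\,\bar P)$. Let $\bar X'$ be an independent copy of $\bar X$, and define
\begin{gather*}
\widetilde K_t(x,y)=\sigma^{-1}\big(K(x,y)-(K\star\bar\rho_t)(x)\big),\qquad
\Lambda=\int_0^T\E|\widetilde K_t(\bar X_t,\bar X'_t)|^2\ud t,\\
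\Psi(x)=\exp\Big(3\big(\Lambda\log^2x\big)^{1/3}\Big),\qquad x\ge1 .
\end{gather*}
Then $\Psi(xy)\le\Psi(x)\Psi(y)$, and $\Psi(x)\le C_\epsilon x^\epsilon$ for every $\epsilon>0$. With $\E'$ the expectation over $\bar X'$, let $\cA$ be the operator on $L^2(\bar P)$ given by
\[
(\cA f)(\bar X)=\int_0^T\E'\big[\widetilde K_t(\bar X_t,\bar X'_t)f(\bar X')\big]\cdot\mathrm dB_t .
\]
It is Hilbert--Schmidt, with $\|\cA\|_{\HS}^2=\Lambda$.

\begin{theorem}\label{thm:local}
Assume \eqref{A}, i.i.d.\ data, and $\pi_j=j^{c-1}$. The following hold for all $i\ge2$ and $J\subset\{1,\dots,i-1\}$, with $C$ depending only on $d,p,L,T,\sigma,c$.
\begin{enumerate}
\item[(i)] For uniform weights, that is $c=1$,
\[
R_i^J\le\frac C{i^2}\Big(\sum_{j\in J}\Psi(i/j)+\Psi(i)\log^2i\Big).
\]
\item[(ii)] For $c>1$, we have $R_i^J\le C(1+|J|)/i^2$.
\item[(iii)] For $c>\frac12$, with $x^{-c\cA}=\exp(c\log(1/x)\cA)$,
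\[
\lim_{i\to\infty}iR_i(T)=C_*:=\frac{c^2}2\int_0^1x^{2c-2}\,\big\|x^{-c\cA}\cA\big\|_{\HS}^2\ud x<\infty .
\]
\end{enumerate}
\end{theorem}

Since $\sum_{j<i}\Psi(i/j)\le Ci$, part (i) contains the bound $R_i(T)\lesssim1/i$. In part (iii), $C_*>0$ if and only if $\Lambda>0$. So the order $1/i$ is attained by the interacting system itself, and the global entropy $\sum_{i\le N}R_i(T)$ equals $(C_*+o(1))\log N$. For $c=1$, the benchmark constant $\Lambda/2$ of \cite{WZ} is what remains when $x^{-\cA}$ is replaced by the identity.

\begin{corollary}\label{cor:tail}
In the setting of Theorem~\ref{thm:local}, let $N\ge4$ and let $S$ be a set of $m$ indices in $[N/2,N]$. Then
\[
\Ent\big(\Law(X^S)\,\big|\,\bar P^{\otimes m}\big)\le
\begin{cases}
C\,\big(m^2+m\,\Psi(N)\log^2N\big)/N^2,& c=1,\\[1mm]
C\,m^2/N^2,& c>1 .
\end{cases}
\]
\end{corollary}

Neither the exponent $1/3$ nor the constant $3$ in $\Psi$ can be lowered.

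\begin{theorem}\label{thm:lower}
Let $d=1$, $\sigma=1$, take uniform weights and i.i.d.\ data, and fix $T,\Lambda>0$. There are $L,c_0,N_0>0$, depending only on $T$ and $\Lambda$, with the following property. For every $N\ge N_0$ and every set $S$ of $m$ indices in $[N/2,N]$, there are an initial law and smooth $b,K$, bounded by $L$ and with the prescribed value of $\Lambda$, such that
\[
\Ent\big(\Law(X^S)\,\big|\,\bar P^{\otimes m}\big)\ge c_0\,\frac{m^2+m\,\Psi(N)\log^{-3}N}{N^2}.
\]
Moreover, for one fixed initial law and one fixed pair of trigonometric polynomials $b,K$, we have $\Ent(\Law(X^N)\,|\,\bar P)\ge N^{-2}e^{\sqrt{\log N}}$ for all large $N$.
\end{theorem}

The rate $m^2/N^2$ for $c>1$ is also optimal; see Lemma~\ref{lem:m2}.

\medskip
Coulomb kernels in dimension $d\ge2$ are not locally square integrable, so the path-space argument does not apply to them. For these we compare time marginals on $\T^d=\R^d/\mathbb Z^d$.

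\begin{theorem}\label{thm:coulomb}
Consider \eqref{eq:seq} on $\T^d$, $d\ge2$, with $\sigma=I$, $b=0$, uniform weights, i.i.d.\ data and a convolution kernel $K(x-y)$. Assume that
\[
\|K\|_{L^p}\le L\ \text{ for some }\ p>\max\Big\{\frac43,\frac{2d}{d+2}\Big\},\qquad \dv K\ge-L,\qquad L^{-1}\le\bar\rho_0\le L,
\]
the divergence being understood in distributions. Let $\bar\rho$ be the bounded solution of the Fokker--Planck equation of \eqref{eq:MV}. The systems with mollified kernels are tight, and every limit point is a weak solution of \eqref{eq:seq} satisfying
\[
\sup_{t\le T}\Ent\big(\Law(X^{1:i}_t)\,\big|\,\Law(X^{1:i-1}_t)\otimes\bar\rho_t\big)\le\frac{C(d,p,L,T)}i,\qquad i\ge1 .
\]
\end{theorem}

\begin{remark}
The two-dimensional Biot--Savart kernel satisfies these assumptions. So does $K=-\nabla V_s$, where $V_s$ is the periodic Riesz potential with singularity $|x|^{-s}$ (or $-\log|x|$ if $s=0$), provided $0\le s\le d-2$ and $s<d/2$. Indeed, $-\Delta V_s$ is then bounded below, and $K\in L^p$ for $p<d/(s+1)$. This includes the repulsive Coulomb kernel for $d=2,3$. The condition $s<d/2$ is the Hilbert--Schmidt threshold found for exchangeable gases in \cite{DGRo}. We do not claim that the range of $p$ is optimal, or that the singular particle system has a unique solution.
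\end{remark}

\paragraph{Proof strategy.}
Given the whole paths of its predecessors, particle $i$ is a diffusion with a known drift. For Theorem~\ref{thm:weights}(i) we follow \cite{WZ}: we split the drift error into a martingale and a predictable part, and close with an upper envelope. Khasminskii's lemma and $L^2([0,T])$-valued sums replace boundedness, as in \cite{HZZ}.

For Theorem~\ref{thm:local} we linearize the conditional density of particle $i$. The linearization is the operator $\cA$, familiar from the exchangeable fluctuation theory \cite{Sz,ST}. The resulting expansion carries the logarithmic weights of \cite{WZ2}; see \cite{BDD} for related expansions in interacting Monte Carlo. Causality in time gives $\|\cA^n\|^2\le\Lambda^n/n!$, which produces $\Psi$. The main new step is Lemma~\ref{lem:proj}, which bounds what a subset of the particles reveals about a martingale. It takes the place of the BBGKY hierarchy. The lower bounds come from two explicit examples, and Theorem~\ref{thm:coulomb} from Duhamel's formula and a truncation of the kernel.

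\paragraph{Organization of the article.}
Section~\ref{sec:prelim} contains the tools. Section~\ref{sec:incr} proves Theorem~\ref{thm:weights} and Corollary~\ref{cor:emp}. Sections~\ref{sec:local}, \ref{sec:lower} and \ref{sec:coulomb} prove Theorems~\ref{thm:local}, \ref{thm:lower} and \ref{thm:coulomb}.

\section{Preliminaries}\label{sec:prelim}

The change of variables $x\mapsto\sigma^{-1}x$ preserves \eqref{A} up to a constant, so we take $\sigma=I$. Let $\mathcal C=C([0,T];\R^d)$. For a field $u:[0,T]\times\R^d\to\R^d$ and $\gamma\in\mathcal C$, put
\[
[u](\gamma)=\Big(\int_0^T|u_t(\gamma_t)|^2\ud t\Big)^{1/2}.
\]
Call $u$ \emph{admissible} if it is Borel and $\sup_t\|u_t\|_*\le4L$. By Minkowski's inequality, $\|K\star\nu\|_*\le L$ for every probability measure $\nu$; we set $K\star\nu=0$ where the integral diverges. Let $P^u_x$ be the law of $\mathrm dX_t=u_t(X_t)\ud t+\mathrm dB_t$, $X_0=x$, given by Girsanov's theorem, and let $P^u_\rho=\int P^u_x\,\rho(\mathrm dx)$.

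\begin{lemma}\label{lem:kh}
For admissible $u,v$, the laws $P^u_x$ and $P^v_x$ are well defined and equivalent. Uniformly in $u,v,x,z$, for $1\le q<\infty$ and $0<t\le T$,
\begin{gather}
\big\|(\mathrm dP^v_x/\mathrm dP^u_x)^{\pm1}\big\|_{L^q(P^u_x)}+\big\|[v]\big\|_{L^q(P^u_x)}\le C_q,\label{eq:kh1}\\
\int g(z-\gamma_t)^2\,P^u_x(\mathrm d\gamma)\le Ct^{-d/p}.\label{eq:kh2}
\end{gather}
\end{lemma}

\begin{proof}
Bounding the Gaussian density on unit cubes gives $\E|f(x+B_t)|^p\le Ct^{-d/2}\|f\|_*^p$. Hence $\E\int_0^\epsilon|u_{s+t}(x+B_t)|^2\ud t\le C\epsilon^{1-d/p}$, uniformly in $s$ and $x$. Khasminskii's lemma on short intervals and the Markov property give $\int e^{\lambda[u]^2}\ud P^0_x\le C_\lambda$ for every $\lambda$. So the Girsanov exponential $\mathcal E$ of $u$ has mean one. By Cauchy--Schwarz, $\int\mathcal E^r\ud P^0_x\le(\int e^{(2r^2-r)[u]^2}\ud P^0_x)^{1/2}$ for all real $r$. Both claims now follow from H\"older's inequality. For \eqref{eq:kh2} we use the exponent $p/2>1$.
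\end{proof}

In particular, for admissible $u,v$ and laws restricted to $[0,t]$,
\begin{equation}\label{eq:gir}
\Ent(P^v_\mu\,|\,P^u_\rho)=\Ent(\mu\,|\,\rho)+\frac12\int\!\!\int_0^t|v_s-u_s|^2(\gamma_s)\ud s\,P^v_\mu(\mathrm d\gamma).
\end{equation}
The Hellinger distance satisfies $\mathsf d(\mu,\nu)^2:=\int(\sqrt{\mathrm d\mu}-\sqrt{\mathrm d\nu})^2\le\Ent(\mu\,|\,\nu)$. Cauchy--Schwarz gives
\begin{align}
\Big|\int f\ud(\mu-\nu)\Big|^2&\le2\,\mathsf d(\mu,\nu)^2\int|f|^2\ud(\mu+\nu),\label{eq:hel1}\\
\int f\ud\mu&\le2\int f\ud\nu+2\,(\sup f)\,\mathsf d(\mu,\nu)^2\qquad(f\ge0).\label{eq:hel2}
\end{align}
For martingale differences $d_j$ in a separable Hilbert space and $q\ge2$, we use
\begin{align}
\Big\|\sum d_j\Big\|_{L^q}^2&\le C_q\sum\|d_j\|_{L^q}^2,\label{eq:burk}\\
\Big\|\sum d_j\Big\|_{L^q}&\le C_q\Big\|\Big(\sum\E_{j-1}|d_j|^2\Big)^{1/2}\Big\|_{L^q}+C_q\big\|\max_j|d_j|\big\|_{L^q},\label{eq:ros}
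\end{align}
where $\E_{j-1}$ is the conditional expectation given the past. The first is Burkholder's inequality followed by Minkowski's. The second is the Burkholder--Rosenthal inequality \cite[Theorem~4.1]{Pin}. The constants depend only on $q$.

\medskip
\noindent\emph{Construction of the solutions.}
The map $\Phi(\mu)=P^{b+K\star\mu}_{\bar\rho_0}$ takes values in the $\mathsf d$-closed set of path laws that satisfy \eqref{eq:kh2}. On this set, \eqref{eq:gir} and \eqref{eq:hel1} give $\mathsf d_t(\Phi\mu,\Phi\mu')^2\le C\int_0^ts^{-d/p}\mathsf d_s(\mu,\mu')^2\ud s$, where $\mathsf d_t$ compares restrictions to $[0,t]$. So $\Phi$ has a unique fixed point $\bar P=P^{\bar u}_{\bar\rho_0}$, with $\bar u=b+K\star\bar\rho$.

For any paths $X^1,\dots,X^{i-1}$, the field $u^i_t=b(t,\cdot)+\sum_{j<i}w_{ij}K(\cdot,X^j_t)$ is admissible. Given the initial array, we draw the $X^i$ successively from $P^{u^i}_{X^i_0}$. The Girsanov densities multiply, so this yields the weak solution of \eqref{eq:seq}, which is unique among solutions whose drifts are a.s.\ square integrable in time. Put $\cF_i=\sigma(X^1,\dots,X^i)$, with $\cF_0$ trivial. Then
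\[
\nu^i:=\Law(X^i\,|\,\cF_{i-1})=P^{u^i}_{\nu^i_0},\qquad \nu^i_0=\Law(X^i_0\,|\,X_0^{1:i-1}).
\]
We write $\nu^i_t$ for its time marginals and $\cH_i(t)=\Ent(\nu^i_{[0,t]}\,|\,\bar P_{[0,t]})$. By the chain rule, $R_i(t)=\E\cH_i(t)$.

Finally, set $h_l=\pi_l/\Pi_{l-1}$ for $l\ge2$, and $\tau_{ij}=\sum_{j<l<i}h_l$.

\begin{lemma}\label{lem:solve}
Let $\mathcal B$ be a linear operator, and suppose that $y_i=\varepsilon_i+\sum_{j<i}w_{ij}(f_j+\mathcal By_j)$ for all $i\ge1$. Then
\[
y_i=\varepsilon_i+\sum_{j<i}w_{ij}\prod_{j<l<i}(I+h_l\mathcal B)\,(f_j+\mathcal B\varepsilon_j).
\]
\end{lemma}

\begin{proof}
Put $s_i=\Pi_{i-1}(y_i-\varepsilon_i)$. Then $s_2=\pi_1(f_1+\mathcal B\varepsilon_1)$ and $s_{i+1}=(I+h_i\mathcal B)s_i+\pi_i(f_i+\mathcal B\varepsilon_i)$ for $i\ge2$. The formula follows by induction.
\end{proof}

\section{Proof of the incremental bound for general weights}\label{sec:incr}

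We work on $\Omega\times\mathcal C$ with the measure $\QQ=\PP\otimes\bar P$, and write $\Delta^i=u^i-\bar u$.

\subsection{Moment bounds and upper-envelope closure}

The case $q=1$ of the next proposition is Theorem~\ref{thm:weights}(i).

\begin{proposition}\label{prop:mom}
Assume \eqref{A} and \eqref{H}. For $1\le q<\infty$,
\[
\|\cH_i(T)\|_{L^q(\PP)}\le C_q\theta_i\Big(1+\max_{j\le i}\theta_j^{-1}\|\cH_j(0)\|_{L^q(\PP)}\Big).
\]
For i.i.d.\ data we also have $\|[\Delta^i]\|_{L^q(\QQ)}\le C_q\sqrt{\theta_i}$.
\end{proposition}

\begin{proof}
By \eqref{eq:gir} and \eqref{eq:kh1}, $\cH_i(t)\le\cH_i(0)+C$ and $\|[\Delta^i]\|_{L^q(\QQ)}\le C_q$. This settles $i=1$. For $i\ge2$ write $\Delta^i=F^i+E^i$, where
\[
F^i_t=\sum_{j<i}w_{ij}\big(K(\cdot,X^j_t)-K\star\nu^j_t\big),\qquad
E^i_t=\sum_{j<i}w_{ij}K\star(\nu^j_t-\bar\rho_t).
\]
By \eqref{eq:hel1}, \eqref{eq:kh2} and data processing,
\begin{equation}\label{eq:E}
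\sup_x|E^i_t(x)|^2\le Ct^{-d/p}\Big(\sum_{j<i}w_{ij}\sqrt{\cH_j(t)}\Big)^2 .
\end{equation}

Evaluated along $\gamma$, the summands of $F^i$ are martingale differences under $\QQ$, with values in $L^2([0,T];\R^d)$, for the filtration generated by $\cF_j$ and $\gamma$. Each is $w_{ij}$ times an admissible field. So \eqref{eq:burk} and \eqref{eq:kh1} give, for every $q<\infty$,
\begin{equation}\label{eq:F}
\|[F^i]\|_{L^q(\QQ)}\le C_q\sqrt{\theta_i}.
\end{equation}
To pass from $\bar P$ to $\nu^i$, let $f(x)=(\int[F^i]^4\ud P^{\bar u}_x)^{1/2}$. Since $F^i$ is admissible, $f\le C$. By Cauchy--Schwarz with \eqref{eq:kh1}, and then by \eqref{eq:hel2},
\begin{equation}\label{eq:transfer}
\int[F^i]^2\ud\nu^i\le C\int f\ud\nu^i_0\le C\,\|[F^i]\|_{L^4(\bar P)}^2+C\,\cH_i(0).
\end{equation}

Insert \eqref{eq:E} and \eqref{eq:transfer} into \eqref{eq:gir}, and use \eqref{eq:F} with exponent $4q$. For $r_i(t)=\|\cH_i(t)\|_{L^q(\PP)}$, Minkowski's inequality gives
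\[
r_i(t)\le Cr_i(0)+C_q\theta_i+C\int_0^ts^{-d/p}\Big(\sum_{j<i}w_{ij}\sqrt{r_j(s)}\Big)^2\ud s .
\]
Let $M(t)=\max_{j\le i}r_j(t)/\theta_j$. We may assume $M(0)<\infty$, and then $M$ is bounded. By \eqref{H},
\[
M(t)\le C_q(1+M(0))+CC_{\rm H}^2\int_0^ts^{-d/p}M(s)\ud s .
\]
As $d<p$, Gronwall's inequality gives the first claim. The second follows from the first, \eqref{eq:E}, \eqref{eq:F} and \eqref{H}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:emp}]
Put $w_j=w_{N+1,j}$ and $\zeta_t=\sum_jw_j(\delta_{X^j_t}-\nu^j_t)$. Since $s>d/2$, the $H^{-s}$ norm is bounded by a multiple of total variation. Pinsker's inequality gives
\[
\sup_t\|\mu^N_t-\bar\rho_t-\zeta_t\|_{H^{-s}}\le C\sum_jw_j\sqrt{\cH_j(T)}.
\]
The right side has the required second moment by Theorem~\ref{thm:weights}(i) and \eqref{H}.

By the Fourier transform, $\|\delta_x-\delta_y\|_{H^{-s}}\le C|x-y|^\epsilon$ for some $\epsilon\in(0,1)$. Comparing with Wiener measure by \eqref{eq:kh1} gives $\|X^j_t-X^j_r\|_{L^q}\le C_q|t-r|^{1/2}$. By \eqref{eq:burk}, the norms of $\zeta_0$ and $\zeta_t-\zeta_r$ in $L^q(\Omega;H^{-s})$ are at most $C_q\sqrt{\theta_{N+1}}$ and $C_q\sqrt{\theta_{N+1}}\,|t-r|^{\epsilon/2}$. Kolmogorov's criterion with $q>2/\epsilon$ gives $\E\sup_t\|\zeta_t\|_{H^{-s}}^2\le C\theta_{N+1}$.
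\end{proof}

\subsection{Necessity of the condition on the weights}\label{subsec:tanh}

Let $d=1$, $b=0$ and $K(x,y)=\phi(y)=a\tanh y$ with $a>0$, and take i.i.d.\ standard Gaussian data. By symmetry $\bar X=\bar X_0+B$, while
\[
X^i_t=X^i_0+B^i_t+\int_0^tu^i_s\ud s,\qquad u^i_t=\sum_{l<i}w_{il}\,\phi(X^l_t).
\]

\begin{lemma}\label{lem:tanh}
There is $\eta=\eta(a,T)>0$ such that $\E[X^j_0u^i_t]\ge\eta w_{ij}(1+\eta t\tau_{ij})$ for all $j<i$ and $t\le T$.
\end{lemma}

\begin{proof}
Let $\partial$ be the derivative with respect to $X^j_0$. Gaussian integration by parts gives $\E[X^j_0u^i_t]=\E\,\partial u^i_t$. We have $\partial X^l=0$ for $l<j$ and $\partial X^j=1$. For $l>j$, the derivative $\partial X^l_t=\int_0^t\partial u^l_s\ud s$ is bounded, nonnegative and $\cF_{l-1}$-measurable, by induction. Since $|X^l_t|\le|X^l_0+B^l_t|+aT$, there is $\eta>0$ with $\E[\phi'(X^l_t)\,|\,\cF_{l-1}]\ge\eta$. Thus
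\[
\E\,\partial u^i_t\ge\eta w_{ij}+\eta\sum_{j<l<i}w_{il}\int_0^t\E\,\partial u^l_s\ud s .
\]
Iterate once and use $w_{il}w_{lj}=w_{ij}h_l$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:weights}(ii)]
By \eqref{eq:gir}, Bessel's inequality and Lemma~\ref{lem:tanh},
\[
R_i(T)=\frac12\int_0^T\E(u^i_t)^2\ud t\ge c_0\sum_{j<i}w_{ij}^2\tau_{ij}.
\]
Take $i=n+1$ and exchange the sums. The hypothesis then gives
\[
U_n:=\sum_{l=2}^nh_lQ_{l-1}\le C_1Q_n\qquad\text{for all }n .
\]
For $l\ge2$ we have $\pi_l\sqrt{\theta_l}=h_l\sqrt{Q_{l-1}}$, and also $\pi_l\sqrt{\theta_l}\le\pi_l\le\sqrt{Q_l}$. Split $\pi_l\sqrt{\theta_l}$ into the fraction $\sqrt{Q_{l-1}/Q_l}$ and the rest, and use these two facts on the two pieces:
\[
\pi_l\sqrt{\theta_l}\le\frac{U_l-U_{l-1}}{\sqrt{Q_l}}+\sqrt{Q_l}-\sqrt{Q_{l-1}}
\le2\sqrt{C_1}\big(\sqrt{U_l}-\sqrt{U_{l-1}}\big)+\sqrt{Q_l}-\sqrt{Q_{l-1}} .
\]
Summing, with $\pi_1=\sqrt{Q_1}$, gives $\sum_{l\le n}\pi_l\sqrt{\theta_l}\le(2C_1+1)\sqrt{Q_n}$. This is \eqref{H}.
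\end{proof}

\section{Localized increments and tail chaos}\label{sec:local}

In this section the data are i.i.d.\ and $\pi_j=j^{c-1}$ with $c>\frac12$. Then $\theta_i\asymp1/i$, and \eqref{H} holds by Remark~\ref{rem:steps}. Let $\HH=L^2(\bar P)$. An unadorned $\|\cdot\|$ is the norm of $\HH$ or the operator norm on it.

\subsection{Linearization of the conditional density}

Under $\bar P$, the process $\beta_t=\gamma_t-\gamma_0-\int_0^t\bar u_s(\gamma_s)\ud s$ is a Brownian motion, and
\[
Z_i:=\frac{\mathrm d\nu^i}{\mathrm d\bar P}=\exp\Big(I_i-\frac12[\Delta^i]^2\Big),\qquad I_i=\int_0^T\Delta^i_t(\gamma_t)\cdot\mathrm d\beta_t .
\]
We take jointly measurable versions on $\Omega\times\mathcal C$ and put $Y_i=Z_i-1$. By \eqref{eq:kh1}, $\|Z_i^{\pm1}\|_{L^q(\QQ)}\le C_q$. Proposition~\ref{prop:mom} and the Burkholder--Davis--Gundy inequality give $\|I_i\|_{L^q(\QQ)}\le C_q\sqrt{\theta_i}$. Since $|e^x-1-x|\le x^2(1+e^x)$, H\"older's inequality yields
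\begin{equation}\label{eq:Y}
\|Y_i-I_i\|_{L^q(\QQ)}\le C_q\theta_i,\qquad \|Y_i\|_{L^q(\QQ)}\le C_q\sqrt{\theta_i}.
\end{equation}

For $\gamma'\in\mathcal C$ let $\xi(\gamma')=\int_0^T\widetilde K_t(\gamma_t,\gamma'_t)\cdot\mathrm d\beta_t\in\HH$. By \eqref{eq:kh1}, $\sup_{\gamma'}\|\xi(\gamma')\|\le C$. We have
\[
\cA f=\int\xi f\ud\bar P,\qquad \cA1=0,\qquad I_i=\sum_{j<i}w_{ij}\,\xi(X^j)\quad(i\ge2).
\]
Also $\E[\xi(X^j)\,|\,\cF_{j-1}]=\cA Z_j=\cA Y_j$. So the $D_j=\xi(X^j)-\cA Y_j$ are $\HH$-valued martingale differences with $\|D_j\|\le C$. By \eqref{eq:Y},
\[
Y_i=\varepsilon_i+\sum_{j<i}w_{ij}(D_j+\cA Y_j),\qquad \|\varepsilon_i\|_{L^2(\QQ)}\le C/i,
\]
where $\varepsilon_1=Y_1$. Lemma~\ref{lem:solve} gives
\begin{equation}\label{eq:expansion}
Y_i=\sum_{j<i}\Gamma_{ij}D_j+\mathfrak r_i,\qquad
\Gamma_{ij}=w_{ij}\prod_{j<l<i}(I+h_l\cA),\qquad
\mathfrak r_i=\varepsilon_i+\sum_{j<i}\Gamma_{ij}\cA\varepsilon_j .
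\end{equation}

\begin{lemma}\label{lem:Gamma}
We have $\|\Gamma_{ij}\|^2\le CG_{ij}$, where $G_{ij}=i^{-2}(j/i)^{2c-2}\,\Psi\big((i/j)^c\big)$.
\end{lemma}

\begin{proof}
Let $\mathsf E_t$ be the conditional expectation in $\HH$ given $\gamma_{[0,t]}$, and let $\ell(t)=\E|\widetilde K_t(\bar X_t,\bar X'_t)|^2$. In the integrand of $\cA f$ at time $s$, we may replace $f$ by $\mathsf E_sf$. It\^o's isometry and Cauchy--Schwarz then give
\[
\|\mathsf E_t\cA f\|^2\le\int_0^t\ell(s)\,\|\mathsf E_sf\|^2\ud s .
\]
By iteration, $\|\cA^n\|^2\le\Lambda^n/n!$. Expanding the product, and using $\sum x_n^{3/2}\le(\sum x_n)^{3/2}$ for $x_n\ge0$, we get
\[
\|\Gamma_{ij}\|\le w_{ij}\sum_{n\ge0}\frac{(\sqrt\Lambda\,\tau_{ij})^n}{(n!)^{3/2}}
\le w_{ij}\exp\Big(\frac32\big(\Lambda\tau_{ij}^2\big)^{1/3}\Big).
\]
Since $\Pi_{l-1}=c^{-1}l^c(1+O(l^{-1/2}))$, we have $h_l=c/l+O(l^{-3/2})$. Hence $\tau_{ij}=c\log(i/j)+O(j^{-1/2})$. Also $w_{ij}\le Ci^{-1}(j/i)^{c-1}$. The claim follows because $x\mapsto x^{2/3}$ is subadditive.
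\end{proof}

As $\Psi$ grows more slowly than any power, there is $\vartheta\in(0,\frac12)$ such that
\begin{equation}\label{eq:dom}
G_{ij}\le Ci^{-2}(i/j)^{2\vartheta}.
\end{equation}
If $c>1$, we also have $G_{ij}\le Ci^{-2}(j/i)^{c-1}$. Therefore, for $i\ge2$,
\begin{equation}\label{eq:rem}
\|\mathfrak r_i\|_{L^2(\QQ)}\le\frac Ci+C\sum_{j<i}\frac{\sqrt{G_{ij}}}j\le
\begin{cases}
C\,i^{\vartheta-1},& c>\frac12,\\
C\,i^{-1}\sqrt{\Psi(i)}\,\log i,& c=1,\\
C\,i^{-1},& c>1 .
\end{cases}
\end{equation}

\subsection{Projection onto a subset of the particles}

\begin{lemma}\label{lem:proj}
Let $(\cM_l)_{0\le l\le n}$ be a bounded $\HH$-valued $(\cF_l)$-martingale with $\cM_0=0$, and let $J\subset\{1,\dots,n\}$. Then
\[
\E\big\|\E[\cM_n\,|\,X^J]\big\|^2\le C\sum_{l\in J}\Big(\E\|\cM_l-\cM_{l-1}\|^2+\theta_l\,\big(\E\|\cM_{l-1}\|^4\big)^{1/2}\Big).
\]
\end{lemma}

\begin{proof}
Let $\cG_l=\sigma(X^j:j\in J,\ j\le l)\subset\cF_l$ and $U_l=\E[\cM_n\,|\,\cG_l]=\E[\cM_l\,|\,\cG_l]$. This martingale starts at zero and moves only at indices in $J$. So the left side equals $\sum_{l\in J}\E\|U_l-U_{l-1}\|^2$. Fix $l\in J$ and put $V=\cM_{l-1}-U_{l-1}$. Then
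\[
U_l-U_{l-1}=\E[\cM_l-\cM_{l-1}\,|\,\cG_l]+\E[V\,|\,\cG_l].
\]
Jensen's inequality bounds the first term.

For the second, let $\zeta=1/Z_l(X^l)$. For every bounded $f$, the conditional expectation $\E[\zeta f(X^l)\,|\,\cF_{l-1}]=\int f\ud\bar P$ is deterministic. The variable $V$ is $\cF_{l-1}$-measurable and $\E[V\,|\,\cG_{l-1}]=0$. So $\E[V\zeta f(X^l)\chi]=0$ for every bounded $\cG_{l-1}$-measurable $\chi$. This means that $\E[V\zeta\,|\,\cG_l]=0$, and therefore
\[
\E[V\,|\,\cG_l]=\E[V(1-\zeta)\,|\,\cG_l].
\]
By \eqref{eq:Y} and the negative moments of $Z_l$, we have $\E|1-\zeta|^4=\E_\QQ[Y_l^4Z_l^{-3}]\le C\theta_l^2$. Also $\E\|V\|^4\le16\,\E\|\cM_{l-1}\|^4$. Jensen's inequality and Cauchy--Schwarz finish the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}(i) and (ii)]
Fix $i$ and let $\cM_l=\sum_{j\le l}\Gamma_{ij}D_j$ for $l<i$. The law of $X^i$ given $X^J$ has density $1+\E[Y_i\,|\,X^J]$ with respect to $\bar P$. Relative entropy is at most the $\chi^2$ divergence, so \eqref{eq:expansion} gives
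\[
R_i^J\le\E\big\|\E[Y_i\,|\,X^J]\big\|^2\le2\,\E\big\|\E[\cM_{i-1}\,|\,X^J]\big\|^2+2\|\mathfrak r_i\|_{L^2(\QQ)}^2 .
\]
By Lemma~\ref{lem:Gamma}, $\|\cM_l-\cM_{l-1}\|^2\le CG_{il}$. Submultiplicativity of $\Psi$ gives $G_{ij}\le l^2G_{il}G_{lj}$ for $j<l<i$. By \eqref{eq:burk} and \eqref{eq:dom},
\[
\big(\E\|\cM_{l-1}\|^4\big)^{1/2}\le C\sum_{j<l}G_{ij}\le CG_{il}\sum_{j<l}(l/j)^{2\vartheta}\le C\,l\,G_{il}.
\]
Since $\theta_l\le C/l$, Lemma~\ref{lem:proj} yields
\[
R_i^J\le C\sum_{l\in J}G_{il}+2\|\mathfrak r_i\|_{L^2(\QQ)}^2 .
\]
If $c=1$, then $G_{il}=\Psi(i/l)/i^2$. If $c>1$, then $G_{il}\le C/i^2$. We conclude by \eqref{eq:rem}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:tail}]
By the chain rule, the entropy equals $\sum_{i\in S}R_i^{S\cap[1,i)}$. Apply Theorem~\ref{thm:local}, noting that $\Psi(i/j)\le\Psi(2)$ for $j<i$ in $S$.
\end{proof}

\subsection{The limiting constant}

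\begin{proof}[Proof of Theorem~\ref{thm:local}(iii)]
For $y>-1$ we have $|(1+y)\log(1+y)-y-y^2/2|\le C|y|^3$. By \eqref{eq:Y}, \eqref{eq:expansion}, the first case of \eqref{eq:rem} and orthogonality,
\[
R_i(T)=\frac12\E\|Y_i\|^2+O(i^{-3/2})=\frac12\sum_{j<i}\E\|\Gamma_{ij}D_j\|^2+o(1/i).
\]
Conditioning on $\cF_{j-1}$ and using \eqref{eq:Y} again,
\[
\E\|\Gamma_{ij}D_j\|^2=\E\int\|\Gamma_{ij}\xi\|^2Z_j\ud\bar P-\E\|\Gamma_{ij}\cA Y_j\|^2
=\|\Gamma_{ij}\cA\|_{\HS}^2+O(G_{ij}\,j^{-1/2}).
\]
Let $i\to\infty$ with $j=\lceil xi\rceil$ and $0<x<1$. Then $iw_{ij}\to cx^{c-1}$, $\tau_{ij}\to c\log(1/x)$ and $\sum_{l>j}h_l^2\to0$. Hence $i\Gamma_{ij}\to cx^{c-1}x^{-c\cA}$ in operator norm. By \eqref{eq:dom}, $i^2\E\|\Gamma_{ij}D_j\|^2\le Cx^{-2\vartheta}$, which is integrable. Dominated convergence gives the limit.
\end{proof}

\section{Lower bounds for tail blocks}\label{sec:lower}

We obtain the two terms in Theorem~\ref{thm:lower} from two examples. Throughout, $S$ is a set of $m\ge1$ indices in $[N/2,N]$, and $N$ is large.

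\subsection{The correlation term}

\begin{lemma}\label{lem:m2}
In the example of Subsection~\ref{subsec:tanh}, with $\pi_j=j^{c-1}$ and $c\ge1$, we have $\Ent(\Law(X^S)\,|\,\bar P^{\otimes m})\ge c_0m^2/N^2$, where $c_0=c_0(a,T,c)>0$.
\end{lemma}

\begin{proof}
Let $\Sigma=\sum_{i\in S}(X^i_T-X^i_0)=\sum_{i\in S}(B^i_T+\int_0^Tu^i_t\ud t)$. Each $u^l_t$ is nondecreasing in $B^i_T$ when the bridge of $B^i$ and all other inputs are fixed. Hence $\E[\Sigma B^i_T]\ge T$ for $i\in S$. By Lemma~\ref{lem:tanh}, $\E[\Sigma X^j_0]\ge c_1m/N$ for $N/4\le j<N/2$. Bessel's inequality for the orthonormal family $\{B^i_T/\sqrt T\}\cup\{X^j_0\}$ gives
\[
\E\Sigma^2\ge mT(1+x),\qquad x=c_2m/N .
\]
Under $\bar P^{\otimes m}$, the same functional is Gaussian with mean zero and variance $mT$. By the Donsker--Varadhan inequality for $\lambda\Sigma^2/(mT)$, the entropy is at least $\lambda(1+x)+\frac12\log(1-2\lambda)$ for $0<\lambda<\frac12$. The choice $2\lambda=x/(1+x)$ gives $\frac12(x-\log(1+x))\ge c_0m^2/N^2$.
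\end{proof}

\subsection{The bias term}

Take uniform weights and let $\bar\rho_0$ be uniform on $[0,2\pi]$. For an integer $k\ge1$ and $a=2\sqrt{\Lambda/T}$, set
\begin{equation}\label{eq:trig}
b(x)=a\cos kx,\qquad K(x,y)=a\cos(kx)\,(\sin ky-1).
\end{equation}
Then $\bar X=\bar X_0+B$, because this process stays uniform modulo $2\pi$. Thus $\widetilde K_t(x,y)=a\cos kx\,\sin ky$, and its integrated variance is $a^2T/4=\Lambda$. Assumption \eqref{A} holds uniformly in $k$, so the constants below do not depend on $k$.

\begin{lemma}\label{lem:bias}
There is $k_0$ such that, for $k\ge k_0$ and $1\le n\le i-2$, with $x=k^2T$,
\[
\E\sin(kX^i_T)\ge\frac1{2i}\,\frac{\log^n\big((i-1)/n\big)}{n!}\,\frac{(\Lambda x)^{n/2+1}e^{-x/2}}{(n+2)!}-Ci^{-3/2}.
\]
\end{lemma}

\begin{proof}
Particle $i$ has drift $a\,s^i_t\cos(kX^i_t)$, where $s^1=1$ and $s^i_t=\frac1{i-1}\sum_{j<i}\sin(kX^j_t)$ for $i\ge2$. Let $z^i_t$, $y^i_t$ and $\psi^i_t$ be the $\nu^i_t$-means of $\sin(k\cdot)$, $\cos(2k\cdot)$ and $\cos(k\cdot)\sin(2k\cdot)$. It\^o's formula gives
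\[
\dot z^i=-\frac{k^2}2z^i+\frac{ak}2s^i(1+y^i),\qquad
\dot y^i=-2k^2y^i-2ak\,s^i\psi^i,\qquad z^i_0=y^i_0=0 .
\]
The three test functions have $\bar\rho_t$-mean zero. By Pinsker's inequality and Proposition~\ref{prop:mom}, $z^i_t$ and $\psi^i_t$ have $L^3(\PP)$ norm at most $Ci^{-1/2}$. So does $s^i_t$, by \eqref{eq:burk} applied to the differences $\sin(kX^j_t)-z^j_t$. The second equation then gives $\|y^i_t\|_{L^{3/2}}\le C/(ki)$. Hence $\epsilon_i(t)=\E[s^i_ty^i_t]$ satisfies
\[
\|\epsilon_i\|_\infty\le Ck^{-1}i^{-3/2}.
\]
Choose $k_0$ so that $\sum_i\|\epsilon_i\|_\infty\le\frac12$ for $k\ge k_0$.

Let $\cV f(t)=\frac{ak}2\int_0^te^{-k^2(t-r)/2}f(r)\ud r$. This operator preserves positivity and has norm at most $a/k$ on bounded functions. The first equation gives
\[
\E z^i=\cV(\mathbf 1_{i=1}+\epsilon_i)+\sum_{j<i}w_{ij}\cV\,\E z^j .
\]
By Lemma~\ref{lem:solve}, for $i\ge2$,
\[
\E z^i=\cV\epsilon_i+\frac1{i-1}\sum_{j<i}\mathcal W_{j}(\mathbf 1_{j=1}+\epsilon_j),\qquad
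\mathcal W_{j}=\cV^2\prod_{j<l<i}\Big(I+\frac{\cV}{l-1}\Big).
\]
By positivity, $|\mathcal W_j\epsilon_j|\le\|\epsilon_j\|_\infty\mathcal W_j1\le\|\epsilon_j\|_\infty\mathcal W_11$. Therefore
\[
\E z^i_T\ge\frac1{2i}(\mathcal W_11)(T)-Ci^{-3/2}.
\]
We keep only the term $\cV^{n+2}$ of $\mathcal W_1$. Its coefficient is the $n$-th elementary symmetric function of $1,\frac12,\dots,\frac1{i-2}$. Choosing $n$ distinct indices one after another shows that this is at least
\[
\frac1{n!}\Big(\sum_{l=n}^{i-2}\frac1l\Big)^n\ge\frac1{n!}\log^n\frac{i-1}n .
\]
Finally, $(\cV^{n+2}1)(T)\ge e^{-x/2}(akT/2)^{n+2}/(n+2)!$ and $(akT/2)^2=\Lambda x$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $u=\log N$ and $i\in[N/2,N]$. If $n=O(u^{2/3})$, then for large $N$ we have $\log^n((i-1)/n)\ge(u-\log4n)^n\ge u^n/2$. By Stirling's formula, $n!\,(n+2)!\le Cn^3(n/e)^{2n}$. So Lemma~\ref{lem:bias} gives
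\begin{equation}\label{eq:bias}
N\,\E\sin(kX^i_T)\ge c_1n^{-3}\Big(\frac{e^2u}{n^2}\Big)^n(\Lambda x)^{n/2+1}e^{-x/2}-CN^{-1/2}.
\end{equation}
Take $n=\lfloor(\Lambda u^2)^{1/3}\rfloor$ and $k=\lceil\sqrt{n/T}\rceil$, which exceeds $k_0$ for large $N$. Then $n\le x\le n+C\sqrt n$, and a Taylor expansion at $x=n$ gives $x^{n/2}e^{-x/2}\ge c_2(n/e)^{n/2}$. The main term of \eqref{eq:bias} is thus at least
\[
c_3n^{-2}\Big(\frac{e^3\Lambda u^2}{n^3}\Big)^{n/2}\ge c_3n^{-2}e^{3n/2}\ge c_4u^{-4/3}\sqrt{\Psi(N)} .
\]
Recall that $\E\sin(k\bar X_T)=0$. Superadditivity of entropy with respect to a product measure and Pinsker's inequality give
\[
\Ent\big(\Law(X^S)\,\big|\,\bar P^{\otimes m}\big)\ge\frac12\sum_{i\in S}\big(\E\sin(kX^i_T)\big)^2\ge c_5\,\frac{m\,\Psi(N)}{N^2\log^3N}.
\]
In Lemma~\ref{lem:m2} we can choose $a$ to obtain the prescribed $\Lambda$. Of the two examples, the one with the larger lower bound proves the first assertion.

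For the last assertion, fix $k\ge k_0$ in \eqref{eq:trig} with $\Lambda k^2T\ge1$, and take $n=\lfloor\sqrt u\rfloor$. The main term of \eqref{eq:bias} is then at least $c_6n^{-3}e^{2n}$, with $c_6$ depending on this fixed $k$. Pinsker's inequality concludes the proof.
\end{proof}

\section{Coulomb and Biot--Savart kernels}\label{sec:coulomb}

We prove Theorem~\ref{thm:coulomb}. Here $\|\cdot\|_r$ is the norm of $L^r(\T^d)$, and we may assume $p<2$.

\begin{proposition}\label{prop:L2}
Under the assumptions of Theorem~\ref{thm:coulomb}, suppose in addition that $K$ is smooth. Then the conditional densities $\nu^i_t=\Law(X^i_t\,|\,\cF_{i-1})$ satisfy
\[
\nu^i_t\le C,\qquad C^{-1}\le\bar\rho_t\le C,\qquad \E\|\nu^i_t-\bar\rho_t\|_2^2\le C/i\qquad(t\le T),
\]
with $C$ depending only on $d,p,L,T$.
\end{proposition}

\begin{proof}
The densities $\nu^i$ and $\bar\rho$ solve Fokker--Planck equations whose drifts have divergence at least $-L$. By the maximum principle, both are at most $Le^{LT}$. Since $\dv K$ has mean zero, $\|\dv K\|_1\le2L$. So $\dv K*\bar\rho$ is bounded, and the maximum principle gives the lower bound on $\bar\rho$.

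Put $v^i=\nu^i-\bar\rho$, so that $|v^i|\le C$. Write $\|\cdot\|$ for the norm of $L^2(\Omega\times\T^d)$, and let $e_i(t)=\|v^i_t\|$. The heat kernel $q_\tau$ satisfies $\|\nabla q_\tau\|_r\le C\tau^{-\frac12-\frac d2(1-\frac1r)}$ for $\tau\le T$. Fix $t$, and for a vector field $f$ set
\[
\cI f=\int_0^t\dv(q_{t-s}*f_s)\ud s,\qquad \cI^+f=\int_0^t|\nabla q_{t-s}|*|f_s|\ud s\ge|\cI f| .
\]
Since $\frac1p-\frac12<\frac1d$, Young's inequality gives
\begin{equation}\label{eq:smooth}
\|\cI^+f\|_2\le C\sup_s\|f_s\|_p .
\end{equation}
Let $n=i-1\ge1$, $\bar v=\frac1n\sum_{j<i}v^j$, and $F_s=\frac1n\sum_{j<i}\big(K(\cdot-X^j_s)-K*\nu^j_s\big)$. Duhamel's formula reads
\begin{equation}\label{eq:duh}
-v^i_t=\cI\big(\nu^i\,K*\bar v+v^i\,K*\bar\rho\big)+\cI(\bar\rho F)+\cI(v^iF).
\end{equation}

\emph{The linear terms.} As $\|K\|_1\le L$, the first term of \eqref{eq:duh} has norm at most
\[
C\int_0^t(t-s)^{-1/2}\Big(e_i(s)+\frac1n\sum_{j<i}e_j(s)\Big)\ud s .
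\]
The second is an average of $n$ martingale differences, which are bounded in $L^2(\T^d)$ by \eqref{eq:smooth}. So $\|\cI(\bar\rho F)\|\le Cn^{-1/2}$.

\emph{Truncation.} Let $\lambda=n^{1/(2p-2)}$, $K'=K\mathbf 1_{|K|\le\lambda}$ and $K''=K-K'$. Split $F=F'+F''$ accordingly. Then
\[
\|K''\|_1\le C\lambda^{1-p}=Cn^{-1/2},\qquad \|K'\|_r\le C\lambda^{1-p/r}\quad(r\ge p).
\]
The quantity $n^{-1/2}\lambda^{1-p/2}$ is a negative power of $n$, because $p>\frac43$. So is $n^{-1}\lambda^{1-p/d}$, because $p>\max\{\frac43,\frac{2d}{d+2}\}\ge\frac{3d}{2d+1}$. We can therefore fix $r>d$ and $\epsilon>0$ such that
\begin{equation}\label{eq:trunc}
n^{-1/2}\|K'\|_2+n^{-1}\|K'\|_r\le Cn^{-\epsilon}.
\end{equation}

\emph{The large part of the kernel.} Let $\zeta_j=\cI^+\big(K''(\cdot-X^j)\big)$ and $\bar\zeta_j=\E[\zeta_j\,|\,\cF_{j-1}]=\cI^+(|K''|*\nu^j)$. Then $\|\zeta_j\|_2\le C$ by \eqref{eq:smooth}, and $0\le\bar\zeta_j\le C\|K''\|_1$. Since $|v^i|\le C$,
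\[
|\cI(v^iF'')|\le\frac Cn\sum_{j<i}(\zeta_j+\bar\zeta_j)\le\frac Cn\Big|\sum_{j<i}(\zeta_j-\bar\zeta_j)\Big|+Cn^{-1/2}.
\]
By orthogonality, $\|\cI(v^iF'')\|\le Cn^{-1/2}$.

\emph{The bounded part of the kernel.} Fix $s<t$ and $x\in\T^d$. Put $\tau=t-s$ and $\chi=\tau^{1/2}|\nabla q_\tau|$, so that $\|\chi\|_1\le C$. The variable
\[
U=\tau^{d/r}\big(\chi*|F'_s|^2\big)(x)
\]
is the squared norm of $F'_s$ in the Hilbert space $L^2(\tau^{d/r}\chi(x-y)\ud y)$. By H\"older's inequality, this norm is at most $C\|\cdot\|_r$. So the martingale differences in $F'_s$ have norm at most $Cn^{-1}\|K'\|_r$. As $\nu^j_s\le C$, their conditional variances sum to at most $Cn^{-1}\|K'\|_2^2$. By \eqref{eq:ros} and \eqref{eq:trunc}, $\E U^m\le C_mn^{-2\epsilon m}$ for every integer $m\ge1$. Fix $m$ with $2\epsilon m\ge1$. Using Cauchy--Schwarz, and separating the cases $U\le1$ and $U>1$, we get at the point $x$
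\[
\big(\chi*|v^i_sF'_s|\big)^2\le\tau^{-d/r}\big(\chi*|v^i_s|^2\big)\,U\le\tau^{-d/r}\big(\chi*|v^i_s|^2+CU^m\big).
\]
Integrate over $\Omega\times\T^d$, take square roots, and integrate in $s$. With $\kappa=\frac12+\frac d{2r}<1$, this gives
\[
\|\cI(v^iF')\|\le C\int_0^t(t-s)^{-\kappa}\big(e_i(s)+n^{-1/2}\big)\ud s .
\]

\emph{Closure.} Collecting the estimates, for every $i\ge2$,
\[
e_i(t)\le Ci^{-1/2}+C\int_0^t(t-s)^{-\kappa}\Big(e_i(s)+\frac1{i-1}\sum_{j<i}e_j(s)\Big)\ud s .
\]
Also $e_1\le C$. So the bounded function $M(t)=\max_{j\le i}\sqrt j\,e_j(t)$ satisfies $M(t)\le C+C\int_0^t(t-s)^{-\kappa}M(s)\ud s$. The singular Gronwall inequality gives $M\le C$, uniformly in $i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:coulomb}]
For smooth $K$, data processing and the $\chi^2$ bound show that the entropy in question is at most $\E\,\Ent(\nu^i_t\,|\,\bar\rho_t)\le C\,\E\|\nu^i_t-\bar\rho_t\|_2^2\le C/i$.

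In general, let $K_\epsilon$ be the convolution of $K$ with a smooth nonnegative approximate identity. It satisfies the assumptions with the same $L$. By Duhamel's formula and the singular Gronwall inequality, the corresponding densities $\bar\rho^\epsilon$ are Cauchy in $C([0,T];L^2)$, and their limit $\bar\rho$ is the only bounded solution.

Since the conditional densities are at most $C$, the vector $X^{1:i}_t$ has density at most $C^i$, uniformly in $\epsilon$. For each $i$, the drift is therefore bounded in $L^p(\Omega\times[0,T])$, which gives tightness. The density bound passes to any limit point. So, both before and after the limit, replacing the kernel by a fixed smooth $K_\delta$ changes the integrated drift in $L^1(\Omega)$ by at most $C_i$ times the $L^1$ distance between the kernels. Letting $\epsilon\to0$ and then $\delta\to0$ shows that every limit point solves \eqref{eq:seq}. The entropy bound survives because relative entropy is jointly lower semicontinuous under weak convergence.
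\end{proof}

\begin{thebibliography}{99}

\bibitem{BDD} B.~Bercu, P.~Del Moral and A.~Doucet. Fluctuations of interacting Markov chain Monte Carlo methods. arXiv:1201.0480, 2012.

\bibitem{DGRo} M.~G. Delgadino, R.~Gvalani and M.~Rosenzweig. Sharp mean-field estimates for diffusive log/Riesz gases in the Hilbert--Schmidt regime. arXiv:2609.02743, 2026.

\bibitem{DJL} K.~Du, Y.~Jiang and X.~Li. Sequential propagation of chaos. arXiv:2301.09913, 2023.

\bibitem{DGR} M.~Duerinckx, B.~Geshkovski and S.~Rossi. Kinetic theory for Transformers and the lost-in-the-middle phenomenon. arXiv:2605.09213, 2026.

\bibitem{HZZ} Z.~Hao, X.~Zhang and X.~Zhao. Quantitative propagation of chaos and fluctuations for kinetic McKean--Vlasov SDEs with singular interaction kernels. arXiv:2607.13379, 2026.

\bibitem{JW} P.-E. Jabin and Z.~Wang. Quantitative estimates of propagation of chaos for stochastic systems with $W^{-1,\infty}$ kernels. \emph{Invent. Math.} 214 (2018), 523--591.

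\bibitem{Lacker} D.~Lacker. Hierarchies, entropy, and quantitative propagation of chaos for mean field diffusions. \emph{Probab. Math. Phys.} 4 (2023), 377--432.

\bibitem{LYZ} D.~Lacker, L.~C. Yeung and F.~Zhou. Quantitative propagation of chaos for non-exchangeable diffusions via first-passage percolation. arXiv:2409.08882, 2024.

\bibitem{Pin} I.~Pinelis. Optimum bounds for the distributions of martingales in Banach spaces. \emph{Ann. Probab.} 22 (1994), 1679--1706.

\bibitem{ST} T.~Shiga and H.~Tanaka. Central limit theorem for a system of Markovian particles with mean field interactions. \emph{Z. Wahrsch. Verw. Gebiete} 69 (1985), 439--459.

\bibitem{Sz} A.-S. Sznitman. Nonlinear reflecting diffusion process, and the propagation of chaos and fluctuations associated. \emph{J. Funct. Anal.} 56 (1984), 311--336.

\bibitem{WZ} Z.~Wang and X.~Zhao. Quantitative convergence for sequential interacting diffusions via incremental relative entropy. arXiv:2602.01641, 2026.

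\bibitem{WZ2} Z.~Wang and X.~Zhao. A logarithmic fluctuation hierarchy for sequential interacting diffusions. arXiv:2607.22470, 2026.

\end{thebibliography}

\end{document}
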